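\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\supp}{\operatorname{supp}}

\title{Positivity for Particle Swarm Optimization:\\ unconditional global convergence above a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particle Swarm Optimization (PSO), proposed by Kennedy and Eberhart in 1995, is among the most widely used derivative-free methods for global optimization. Its noise is bounded and degenerate, and its attractors depend discontinuously on the history of the swarm. Quantitative global convergence theorems have so far been proved for modified models.

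We treat the standard algorithm itself, in every dimension. Above an explicit threshold for the acceleration coefficients, we show that a swarm of $N$ particles visits any given set of positive measure after a number of steps independent of $N$, except with probability exponentially small in $N$. Global convergence follows for all continuous coercive objectives, wherever the swarm is initialized. Below the threshold, swarms of every size can be trapped forever. For a unique minimizer with power growth, and parameters that also lie in the classical mean-square stability region, every particle has mean squared error $O(e^{-\lambda k}+N^{-2/d-\theta})$ at all times $k$, with $\lambda,\theta>0$. The usual default parameters satisfy all the conditions.
\end{abstract}

\tableofcontents

\section{Introduction}

When a nonconvex function $f:\R^d\to\R$ is accessible only through its values, it is commonly minimized by a population-based heuristic. Particle Swarm Optimization (PSO) \cite{KE,SE} has been one of the main methods of this kind for three decades; see \cite{BM} for a survey. Its theory has remained far behind its use.

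The standard algorithm moves $N$ particles, with positions $X^i_k$ and velocities $V^i_k$, according to
\begin{equation}\label{eq:pso}
\begin{aligned}
V^i_{k+1}&=wV^i_k+A^i_k\odot(P^i_k-X^i_k)+B^i_k\odot(G_k-X^i_k),\\
X^i_{k+1}&=X^i_k+V^i_{k+1}.
\end{aligned}
\end{equation}
Here $w\in(0,1)$ is the inertia weight and $\odot$ is the componentwise product. The vectors $A^i_k$ and $B^i_k$ are uniformly distributed on $[0,c_1]^d$ and $[0,c_2]^d$, with $c_1,c_2>0$. The pairs $(X^i_0,V^i_0)$ have a common law $\rho_0$, and all these random inputs are independent. The personal best starts at $P^i_0=X^i_0$, and $P^i_{k+1}$ is whichever of $P^i_k$ and $X^i_{k+1}$ has the smaller value of $f$. The global best $G_k$ minimizes $f$ among $P^1_k,\dots,P^N_k$. Ties may be broken by any measurable rule based on the past. The usual default parameters, which come from \cite{CK}, are
\begin{equation}\label{eq:default}
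w=0.7298,\qquad c_1=c_2=1.4962 .
\end{equation}

Earlier work follows three main lines. The first studies a single particle, assuming that its attractors are frozen \cite{CK,KSF,JLY,Poli} or have convergent moments \cite{CE,CS}. It leads to the mean-square stability condition
\begin{equation}\label{eq:ms}
(1+w)(c_1^2+c_2^2)<3(1-w)(c_1+c_2)\big(4(1+w)-c_1-c_2\big).
\end{equation}
For $c_1=c_2$ this is Poli's region $c_1+c_2<24(1-w^2)/(7-5w)$. These results do not say where the attractors go.

The second line concerns swarms of fixed size. Such a swarm need not find even a local minimizer \cite{BE,LW,RSW}. Schmitt and Wanka \cite{SW} proved convergence to a local optimum in dimension one and, for a modified algorithm, in higher dimension. A Markov chain argument for reaching the global optimum is proposed in \cite{Pan}. Theorem \ref{thm:main}(ii) below shows that a guarantee of that kind requires restrictions on the parameters or on the initialization.

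The third line brings PSO close to Consensus-Based Optimization (CBO) \cite{PTTM} and passes to a mean-field limit. Grassi and Pareschi \cite{GP} introduced a continuous-time model with Brownian noise and smoothed attractors. Huang, Qiu and Riedl \cite{HQR} proved that it converges to a point near the global minimizer, for well-prepared parameters and initial data. The closest result to ours is due to Borghi, Huang and Kim \cite{BHK}. They prove global convergence in discrete time for a model with no personal bests, a Gibbs average in place of $G_k$, and weak Gaussian noise with a positive floor. Bianchi, Dragomir and Yesbay \cite{BDY} keep the true attractors and identify the small-step limit, without inertia and with additive noise. Hoffmann, Kim and Teegavarapu \cite{HKT} show that the parameter ranges covered by \cite{HQR} shrink in the limits that recover PSO, and they leave open a global convergence guarantee for the classical algorithm.

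If the initial positions charge every neighborhood of a global minimizer, then $G_0$ is already a good point for large $N$. The question is therefore what happens when they do not, as is customary in benchmarks \cite{BK}, and whether the rest of the swarm follows the global best. For CBO, Fornasier and Sun \cite{FS} approached this support condition through a positivity theorem. Their idea is that the noise degenerates only on a thin set, the consensus point, and that away from it a Harnack inequality carries mass everywhere.

We apply this idea to \eqref{eq:pso}, where the thin set is the union of the $d$ coordinate hyperplanes through $G_k$. Theorem \ref{thm:main} gives a time $K$, independent of $N$ and $\varepsilon$, such that
\[
\PP\big(f(G_K)>\min f+\varepsilon\big)\le C\exp\big(-qN\,|\{f\le\min f+\varepsilon\}|\big).
\]
It also determines, apart from one critical value of $c_1+c_2$, exactly which parameters have this property. For a unique minimizer $x^*$ with power growth, and under \eqref{eq:ms}, we then obtain
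\[
\E\|X^i_k-x^*\|^2\le C\big(e^{-\lambda k}+N^{-2/d-\theta}\big)\qquad\text{for all }k\text{ and }N,
\]
see Theorem \ref{thm:swarm}. Both results cover \eqref{eq:default}. They involve no smoothing, no added noise, no stagnation hypothesis and no assumption on the location of the initial swarm.

Three features of PSO have no counterpart in \cite{FS}. First, bounded noise spreads mass at finite speed, so the swarm must grow by resonance. We find the threshold for this growth by worst-case switching, an idea from the theory of absolute stability (see \cite{Mar}); sufficient conditions for the absolute stability of a PSO particle were given in \cite{KSF}. Second, $G_k$ depends discontinuously on all the particles. We use the classical link between controllability and positivity \cite[Chapter 7]{MT}, but make it uniform over all possible sequences of global bests, so that no mean-field limit is needed. Third, a personal best may follow its particle and cancel part of the noise. We show how to freeze it.

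\paragraph{Notations.} We write $\|\cdot\|$ for the Euclidean norm, $|E|$ for the Lebesgue measure of a set, and $Q_r:=[-r,r]^d$. The $j$-th coordinate of $X^i_k$ is $X^i_{k,j}$. For $g\in\R^d$ we set
\[
\D(g):=\{x\in\R^d:\ x_j=g_j\text{ for some }j\}.
\]
The $\sigma$-algebra $\F_k$ is generated by the initial data and the $A^i_l,B^i_l$ with $l<k$. The positive constants $C$ and $q$ may change from line to line. They never depend on $N$.

\section{Main Results}

We state the threshold and the main theorem first, and list the assumptions afterwards. The proof is in Section \ref{sec:proof}, and Section \ref{sec:apply} derives the long-time behavior of the swarm.

\subsection{Main theorem}

For $c\ge0$, let $y_k=y_k(c)$ be defined by
\begin{equation}\label{eq:y}
y_{-1}=y_0=1,\qquad y_{k+1}=(1+w-c)y_k-wy_{k-1},
\end{equation}
and put $c_0:=(1-\sqrt w)^2$. If $c>c_0$, then either the characteristic roots of \eqref{eq:y} are not real, or $c>1$ and $y_1<0$. In both cases the sequence changes sign.

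\begin{definition}\label{def:threshold}
For $c>c_0$, let $n=n(c)\ge1$ be the first index with $y_n\le0$. The \emph{overshoot} and the \emph{threshold} are
\[
\kappa(c):=\frac{c}{1-w}\sum_{k=0}^{n-1}y_k-1,\qquad c_*:=\inf\{c>c_0:\ \kappa(c)>1\}.
\]
\end{definition}

\begin{remark}
Suppose that a particle at rest at $1$ is pulled towards $0$ with coefficient $c$, and is released as soon as it reaches or passes $0$. Then it comes to rest at $-\kappa(c)$. Lemma \ref{lem:threshold} gives $2c_0\le c_*\le2(1-w)$. For $w\le1/2$ one finds $c_*=2(1-w)$, and for $w=0.7298$ one finds $0.25<c_*<0.26$.
\end{remark}

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
Let $d\ge1$, $w\in(0,1)$ and $c_1,c_2>0$.
\begin{enumerate}
\item[(i)] Let Assumptions \ref{asp:f} and \ref{asp:rho} hold, together with one of the following conditions:
\begin{enumerate}
\item[(A)] $c_2>c_*$;
\item[(B)] $c_1+c_2>c_*$, $c_2>c_0$, and Assumption \ref{asp:flat} holds.
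\end{enumerate}
Then for every $R>0$ and every sufficiently large $K$ there are $C,q>0$ such that, for all $N\ge1$ and all Borel sets $E\subset Q_R$,
\begin{equation}\label{eq:pos}
\PP\big(X^i_K\notin E\text{ for all }i\big)\le Ce^{-qN|E|}.
\end{equation}
In particular, there are $K,C,q$ such that for all $N\ge1$, $k\ge K$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:global}
\PP\big(f(G_k)>\min f+\varepsilon\big)\le C\exp\big(-qN\,|\{f\le\min f+\varepsilon\}|\big).
\end{equation}
\item[(ii)] If $c_1+c_2<c_*$, there are $f$ and $\rho_0$ satisfying Assumptions \ref{asp:f}--\ref{asp:growth} such that $f(G_k)\ge\min f+1$ almost surely, for all $k$ and $N$.
\item[(iii)] If $c_2\le c_0$, there are $f$ and $\rho_0$ satisfying Assumptions \ref{asp:f}--\ref{asp:growth} such that, for every $K$, we have $\PP(f(G_K)\ge\min f+1)\to1$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
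Let $c_1+c_2\neq c_*$. By the theorem, the following two statements are equivalent.
\begin{itemize}
\item For all $f,\rho_0$ satisfying Assumptions \ref{asp:f}--\ref{asp:flat}, there is a $K$ such that $f(G_K)\to\min f$ in probability as $N\to\infty$.
\item $c_1+c_2>c_*$ and $c_2>c_0$.
\end{itemize}
If $c_1\le c_2$, the inequality $c_2>c_0$ follows from $c_1+c_2>c_*$, because $c_*\ge2c_0$. A simple sufficient condition for (A) is $c_2>2(1-w)$, which holds for \eqref{eq:default}.
\end{remark}

\subsection{Assumptions}

\begin{assumption}\label{asp:f}
The function $f$ is continuous, and $f(x)\to\infty$ as $\|x\|\to\infty$.
\end{assumption}

\begin{assumption}\label{asp:rho}
The law $\rho_0$ has compact support, and $\PP(X^1_0\in\D(g))<1$ for every $g\in\R^d$.
\end{assumption}

This holds, for example, if the positions are uniform in an arbitrarily small box and the velocities are bounded or zero. Some condition of this kind is needed, since a swarm that starts at rest in a coordinate hyperplane never leaves it.

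The next assumption is used only when $c_2\le c_*$. Every coercive real analytic function satisfies it.

\begin{assumption}\label{asp:flat}
The function $f$ is not constant on any segment parallel to a coordinate axis.
\end{assumption}

The last assumption is needed only for the rates in Section \ref{sec:apply}.

\begin{assumption}\label{asp:growth}
The function $f$ has a unique global minimizer $x^*$, and for some $\beta>0$,
\[
C^{-1}\|x-x^*\|^\beta\le f(x)-f(x^*)\le C\|x-x^*\|^\beta\quad\text{in a neighborhood of }x^*.
\]
\end{assumption}

\section{Proof of the main theorem by controllability}\label{sec:proof}

We first prove a Harnack-type bound for particles whose amplitude is large compared with the region containing the global best. We then show that a fixed fraction of the swarm reaches such amplitudes. The counterexamples come last.

We replace the velocity by the \emph{resting point}
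\[
Z^i_k:=X^i_k+\frac{w}{1-w}V^i_k .
\]
Consider one coordinate of one particle. Write $s=(x,z)$ for its position and resting point, $p$ and $g$ for the attractors, and $(a,b)\in[0,c_1]\times[0,c_2]$ for the random coefficients, which we also call \emph{controls}. Put
\[
\one:=(1,1),\qquad \ee:=\Big(1,\frac1{1-w}\Big),\qquad M_\phi s:=\big(wx+(1-w)z,\ z\big)-\phi x\,\ee .
\]
One step of \eqref{eq:pso} then reads
\begin{equation}\label{eq:step}
s'=M_0s+u\,\ee=M_{a+b}s+(ap+bg)\ee,\qquad u:=a(p-x)+b(g-x).
\end{equation}
The matrix $M_\phi$ has trace $1+w-\phi$ and determinant $w$. Its spectral radius is therefore less than one for $0<\phi<2(1+w)$. Moreover,
\begin{equation}\label{eq:powers}
M_0^ks=\big(z+w^k(x-z),\ z\big),\qquad M_c^k\one=\Big(y_k(c),\ 1-\frac c{1-w}\sum_{l=0}^{k-1}y_l(c)\Big).
\end{equation}
Thus zero controls preserve the resting point and bring the particle towards it.

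The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:threshold}
The function $\kappa$ is positive and strictly increasing on $(c_0,\infty)$, and $2c_0\le c_*\le2(1-w)$. In particular, $\kappa<1$ on $(c_0,c_*)$ and $\kappa>1$ on $(c_*,\infty)$.
\end{lemma}

\begin{lemma}\label{lem:polygon}
If $c<c_*$, there is a bounded set $\Pi\subset\R^2$, containing $[-1,1]^2$, which \eqref{eq:step} maps into itself whenever $a,b\ge0$, $a+b\le c$ and $|p|,|g|\le1$.
\end{lemma}

\subsection{Steering one coordinate}

\begin{lemma}\label{lem:amplify}
Let $c>c_*$ and $D>0$. Let $s_0=(x_0,z_0)$, let $g_0\ne x_0$, and let $\chi_1,\chi_2,\dots$ be arbitrary real numbers. Then there are $L\ge1$, $b_0\in\{0,c_2\}$ and $\phi_1,\dots,\phi_{L-1}\in\{0,c\}$ such that the solution of
\[
s_{k+1}=M_0s_k+u_k\ee,\qquad u_0=b_0(g_0-x_0),\qquad u_k=\phi_k(\chi_k-x_k)\quad(k\ge1),
\]
satisfies $|z_L|>D$.
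\end{lemma}

\begin{proof}
The two choices of $b_0$ give states $s_1$ that differ by a nonzero multiple of $\ee$. Continue both with the same $\phi_k$. At step $k$ their difference is multiplied by $M_{\phi_k}$, whatever $\chi_k$ is.

By \eqref{eq:powers}, as $l\to\infty$ the matrix $M_c^nM_0^l$ tends to the map $(x,z)\mapsto z\,(y_n,-\kappa(c))$. Hence the second component of $(M_c^nM_0^l)^\nu\ee$ tends to $(-\kappa(c))^\nu/(1-w)$. Since $\kappa(c)>1$, we can choose $\nu$ and then $l$ so that the two final resting points differ by more than $2D$. One of them has modulus greater than $D$.
\end{proof}

\begin{lemma}\label{lem:cross}
If $c_2>c_0$, there are $m\ge1$ and $b^\circ\in(0,c_2)$ with $y_m(b^\circ)=0$ and $y_{m\pm1}(b^\circ)\ne0$.
\end{lemma}

\begin{proof}
Choose $m$ with $y_m(c_2)<0$. Since $y_m(0)=1$, the polynomial $y_m$ has a zero $b^\circ\in(0,c_2)$. As $w>0$, a nonzero solution of the recursion in \eqref{eq:y} has no two consecutive zeros.
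\end{proof}

\subsection{A Harnack-type lower bound}

The \emph{amplitude} of particle $i$ in coordinate $j$ is
\[
\varrho^i_{k,j}:=\max\big\{|X^i_{k,j}|,\ |Z^i_{k,j}|,\ |P^i_{k,j}|\big\}.
\]
The following estimate plays the role that the parabolic Harnack inequality has in \cite{FS}. It is invariant under scaling. We use it on a large scale in this section and on a small scale in the next.

\begin{lemma}\label{lem:harnack}
Let $c_2>c_0$. There are $\Lambda\ge2$, $L\ge1$ and $q>0$, depending only on $w,c_1,c_2,d$, with the following property. Let $k\ge0$ and $r>0$, and let $\Omega'\in\F_k$ be an event on which $G_l\in Q_r$ for all $l\ge k$. Put
\[
I:=\{i:\ \varrho^i_{k,j}\ge\Lambda r\text{ for all }j\}.
\]
Then on $\Omega'$, for every Borel set $E\subset Q_r$,
\[
\PP\big(X^i_{k+L}\notin E\text{ for all }i\ \big|\ \F_k\big)\le\exp\Big(-q|E|\sum_{i\in I}\prod_{j=1}^d\frac1{\varrho^i_{k,j}}\Big).
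\]
\end{lemma}

\begin{proof}
Fix $i\in I$ and $j$, and divide the $j$-th coordinate by $\varrho^i_{k,j}$. At time $k$ we then have $\max\{|x|,|z|,|p|\}=1$. From that time on, the global best has modulus at most $1/\Lambda$.

We first build reference controls for the system with $g=0$. The controls $(0,0)$, $(c_1,0)$ and $(0,c_2)$ lead in one step to the resting points
\[
z,\qquad z+\frac{c_1(p-x)}{1-w},\qquad z-\frac{c_2x}{1-w}.
\]
These three numbers are the image of $(x,z,p)$ under a fixed linear isomorphism. So one of them, say $\zeta$, satisfies $C^{-1}\le|\zeta|\le C$. Use the corresponding control, then $(0,0)$ for $L_0$ steps, and then $(0,b^\circ)$ for $m-1$ steps. By \eqref{eq:powers}, the state is now $\zeta M_{b^\circ}^{m-1}\one+O(w^{L_0})$. Since $y_m(b^\circ)=0$, a last step with control $(0,b)$ gives the position
\[
\zeta\,(b^\circ-b)\,y_{m-1}(b^\circ)+O(w^{L_0}).
\]
We can therefore fix $L_0$ and $\tau>0$, depending only on the parameters, such that the final positions for $b=0$ and $b=c_2$ have opposite signs and modulus at least $2\tau$. Set $L:=L_0+m+1$.

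Now let the actual controls be within $\eta$ of the reference controls, with the last $b$ left free. During these $L$ steps, $x$, $z$ and $p$ stay bounded by a constant, since every new value of $p$ is a position. After the first step, $p$ enters \eqref{eq:step} only with a factor $a\le\eta$. Hence, however the personal best is updated, the actual and reference trajectories differ by at most $C(\eta+1/\Lambda)$. Choose $\eta$ and $\Lambda$ so that this quantity and $1/\Lambda$ are at most $\tau$. The final position is then an affine function of the last $b$. Its slope has modulus at most $C$, and its range on $[0,c_2]$ contains $[-1/\Lambda,1/\Lambda]$.

Let $\mathcal E_i$ be the event that the controls of particle $i$ obey these restrictions in all coordinates. Given $\F_k$, the events $\mathcal E_i$, $i\in I$, are independent and have probability at least some $q_1>0$. Next condition on $\F_{k+L-1}$ and on all the $A^i_{k+L-1}$. The final positions are then independent and have independent coordinates. Undoing the scaling, we see that on $\mathcal E_i\cap\Omega'$ particle $i$ lands in $E$ with probability at least
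\[
\pi_i:=q_2|E|\prod_j(\varrho^i_{k,j})^{-1},
\]
with a constant $q_2\in(0,1]$. The probability in the statement is therefore at most
\[
\E\Big[\prod_{i\in I}(1-\pi_i1_{\mathcal E_i})\ \Big|\ \F_k\Big]\le\prod_{i\in I}(1-q_1\pi_i)\le\exp\Big(-q_1\sum_{i\in I}\pi_i\Big).\qedhere
\]
\end{proof}

\subsection{Escape for a prescribed sequence of global bests}

In this subsection and the next, the hypotheses of Theorem \ref{thm:main}(i) are in force. Enlarging $R$, we may assume that
\begin{equation}\label{eq:R}
\Big\{f\le1+\max_{(x,v)\in\supp\rho_0}f(x)\Big\}\subset Q_R .
\end{equation}
Then all personal and global bests lie in $Q_R$. Consequently, the positions and resting points at time $k$ are bounded by a constant that depends on $k$ but not on $N$.

Let $g=(g_l)_{l\ge0}$ be a sequence in $Q_R$, and set
\[
\mathcal U_k:=\supp\rho_0\times\big([0,c_1]^d\times[0,c_2]^d\big)^k .
\]
A \emph{$g$-trajectory} with data in $\mathcal U_k$ is a sequence of states $(x_l,z_l,p_l)_{l\le k}$ of a single particle, with $p_0=x_0$, which follows \eqref{eq:pso} with the given initial point and controls and with $g_l$ in place of $G_l$. Ties in the update of $p_l$ may be resolved in any way. The space of all sequences $g$ is compact in the product topology.

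\begin{lemma}\label{lem:escape}
For every $g$ and every $D>0$ there are a time $k$, a nonempty relatively open set $U\subset\mathcal U_k$ and a neighborhood $\mathcal V$ of $g$ with the following property. For all $g'\in\mathcal V$, every $g'$-trajectory with data in $U$ satisfies $\min_j|z_{k,j}|>D$.
\end{lemma}

\begin{proof}[Proof under condition (A)]
By Assumption \ref{asp:rho}, there is $(x_0,v_0)\in\supp\rho_0$ with $x_0\notin\D(g_0)$. Take all $a_l=0$, so that the coordinates decouple. Apply Lemma \ref{lem:amplify} in each coordinate $j$, with $c=c_2$ and $\chi_l=g_{l,j}$, and append zero controls to reach a common final time $k$. This gives $\min_j|z_{k,j}|>D$. The inequality survives small changes of the data and of $g_0,\dots,g_{k-1}$, because $p_l$ stays in $Q_R$ and enters only with the small factor $a_l$.
\end{proof}

\begin{proof}[Proof under condition (B)]
Here both attractors are needed, so we must keep the personal best from moving.

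\emph{Step 1: reduction to one coordinate.} Call a $g$-trajectory of length $k$ \emph{regular} if $x_l\notin\D(g_l)$ for $l\le k$ and $f(x_{l+1})\ne f(p_l)$ for $l<k$. Small changes of its data and of $g$ do not affect the outcome of any comparison. So it suffices to find one regular trajectory with $\min_j|z_{k,j}|>D$.

Regular trajectories of length zero exist by Assumption \ref{asp:rho}. At the end of a regular trajectory, and for fixed $a_k$, the map $b_k\mapsto x_{k+1}$ is affine and invertible. The set $\D(g_{k+1})\cup\{f=f(p_k)\}$ is closed and nowhere dense, by Assumption \ref{asp:flat}. Hence a dense set of controls $b_k$ gives a regular continuation.

Let $\Sigma_k$ be the closure of the set of final states of regular trajectories of length $k$. Approximate a given state and a given control by regular ones, and pass to a subsequence along which the comparison has the same outcome. Since $f$ is continuous, we obtain:
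\begin{itemize}
\item[$(*)$] for every state in $\Sigma_k$ and every control, one of the at most two possible successors lies in $\Sigma_{k+1}$.
\end{itemize}

Fix a regular trajectory of length $k_0$ and an index $j$. By a \emph{path} we mean a finite continuation of it whose state at each time $k$ lies in $\Sigma_k$, and whose new controls vanish in all coordinates other than $j$. By $(*)$, any path can be extended with any control in coordinate $j$.

We claim that some path reaches $|z_{k,j}|>D$. This proves the lemma. Indeed, a path does not change the other coordinates of the resting point, and its final state is a limit of final states of regular trajectories. So we can treat $j=1,\dots,d$ in turn, keeping the strict inequalities already obtained.

Suppose that the claim fails. Then $z_{k,j}$, and hence $x_{k,j}$, is bounded uniformly over all paths. The other coordinates of the position are the same for all paths, and converge to those of $z_{k_0}$. Let $\varphi(t)$ be the value of $f$ at the point obtained from $z_{k_0}$ by replacing its $j$-th coordinate with $t$. Let $S$ be the set of all limits of $x_{k,j}$ along sequences of paths with $k\to\infty$. It is nonempty and compact. Choose $t^*\in S$ with
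\[
\varphi(t^*)=\mu:=\min_S\varphi .
\]

\emph{Step 2: a good personal best, away from the degenerate set.} We show that there is a sequence of paths, with final times $k_\nu\to\infty$, whose final states satisfy
\begin{equation}\label{eq:goodbest}
\limsup_\nu f(p_{k_\nu})\le\mu,\qquad \liminf_\nu|x_{k_\nu,j}-g_{k_\nu,j}|>0 .
\end{equation}
Start with paths for which $l_\nu\to\infty$ and $x_{l_\nu,j}\to t^*$. Then $f(x_{l_\nu})\to\mu$, so these paths and all their extensions satisfy the first inequality. There are three cases.

If $g_{k,j}$ converges to a limit other than $t^*$, take $k_\nu=l_\nu$.

If $g_{k,j}$ does not converge, write $\limsup_k g_{k,j}-\liminf_k g_{k,j}=3\delta$. Extend each path by zero controls. The position then converges, so at some time $k_\nu\ge l_\nu$ its $j$-th coordinate is at distance at least $\delta$ from $g_{k_\nu,j}$.

If $g_{k,j}\to t^*$, we use different paths. Since $x_{k_0,j}\ne g_{k_0,j}$, we can choose the first control so that the new resting point has $j$-th coordinate $\zeta\ne t^*$. Continue with zero controls until time $\nu$, and then use $(0,b^\circ)$ for $m+1$ steps. By \eqref{eq:powers}, as $\nu\to\infty$,
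\[
x_{\nu+l,j}\to t^*+(\zeta-t^*)\,y_l(b^\circ),\qquad 0\le l\le m+1 .
\]
For $l=m$ the limit is $t^*$, and for $l=m+1$ it is not. So \eqref{eq:goodbest} holds with $k_\nu=\nu+m+1$.

\emph{Step 3: amplification with a frozen personal best.} Pass to a subsequence along which
\[
(x_{k_\nu,j},z_{k_\nu,j},p_{k_\nu,j})\to(\bar x_0,\bar z_0,\bar p),\qquad g_{k_\nu+l,j}\to\bar g_l\quad\text{for every }l .
\]
Then $\bar x_0\ne\bar g_0$. Let $(\bar x_l,\bar z_l)$ solve the scalar system \eqref{eq:step} with attractors $\bar p$ and $\bar g_l$. The control $(c_1,c_2)$ pulls it with coefficient $c=c_1+c_2>c_*$ towards $\chi_l=(c_1\bar p+c_2\bar g_l)/c$. By Lemma \ref{lem:amplify}, there is an $L'$ such that $|\bar z_{L'}|>D$ for a nonempty open set of controls.

For $1\le l\le L'$, the position $\bar x_l$ is a polynomial in the controls. It is not constant, because its derivative in $b_0$ at zero controls is $(\bar g_0-\bar x_0)(1+w+\dots+w^{l-1})$. The set $\{\varphi=\mu\}$ is closed and contains no interval, by Assumption \ref{asp:flat}. Its preimage under $\bar x_l$ is thus closed and nowhere dense. We can therefore fix controls such that
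\[
|\bar z_{L'}|>D,\qquad \varphi(\bar x_l)\ne\mu\quad\text{for }1\le l\le L' .
\]

Extend the paths of Step 2 by these controls. Suppose that, for large $\nu$, the personal best does not change in the first $l-1$ new steps. Then $(x_{k_\nu+l,j},z_{k_\nu+l,j})\to(\bar x_l,\bar z_l)$. Hence $\bar x_l\in S$, and
\[
f(x_{k_\nu+l})\to\varphi(\bar x_l)>\mu\ge\limsup_\nu f(p_{k_\nu}).
\]
So, for large $\nu$, the personal best does not change in step $l$ either. By induction, $|z_{k_\nu+L',j}|>D$ for large $\nu$. This contradiction proves the claim.
\end{proof}

\subsection{Positivity for the swarm}

\begin{lemma}\label{lem:fraction}
For every $D>0$ and every sufficiently large $k$ there are $\pi_0,C>0$ such that, for all $N$,
\[
\PP\Big(\#\big\{i:\ \min_j|Z^i_{k,j}|>D\big\}<\pi_0N\Big)\le Ce^{-\pi_0N/4}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:escape} with $D+1$. By compactness, finitely many of the neighborhoods, say $\mathcal V_1,\dots,\mathcal V_J$, cover the space of sequences in $Q_R$. Let $k_\nu$ and $U_\nu$ be the corresponding times and open sets, and let $k\ge\max_\nu k_\nu$. Extend each $U_\nu$ to a relatively open subset of $\mathcal U_k$, by requiring the remaining controls to be so small that the resting point moves by less than one.

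The data of the $N$ particles are independent, and their common law has support $\mathcal U_k$. So there is $\pi_0>0$ such that each extended set has probability at least $2\pi_0$. By the Chernoff bound, outside an event of probability $Je^{-\pi_0N/4}$, \emph{each} of the $J$ sets contains the data of at least $\pi_0N$ particles.

The realized sequence $G=(G_l)$ belongs to some $\mathcal V_\nu$, and every particle follows a $G$-trajectory. The particles with data in the corresponding set satisfy $\min_j|Z^i_{k,j}|>D$. No independence between $G$ and the particles is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Both (A) and (B) imply $c_2>c_0$. Take $\Lambda$ and $L$ from Lemma \ref{lem:harnack}, and apply Lemma \ref{lem:fraction} with $D=\Lambda R$ at time $k=K-L$. All amplitudes at that time are bounded by a constant. So Lemma \ref{lem:harnack} with $r=R$ gives
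\[
\PP\big(X^i_K\notin E\text{ for all }i\big)\le Ce^{-\pi_0N/4}+e^{-qN|E|}.
\]
Since $|E|\le(2R)^d$, this proves \eqref{eq:pos}. For \eqref{eq:global}, take $E=\{f\le\min f+\varepsilon\}$, which lies in $Q_R$ by \eqref{eq:R}, and use that $f(G_k)\le\min_if(X^i_K)$ for $k\ge K$.
\end{proof}

\subsection{Sharpness of the conditions}

Let the particles start at rest, with positions uniform in the unit ball. For $D\ge2$, let
\[
f(x):=\min\big\{\|x\|^2,\ \|x-x^*\|^2-1\big\},\qquad \|x^*\|=2D+1 .
\]
Assumptions \ref{asp:f}--\ref{asp:growth} hold, $\min f=-1$, and $f(x)=\|x\|^2$ for $\|x\|\le D$. It suffices to show that the swarm stays in this ball.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $\Pi$ from Lemma \ref{lem:polygon} with $c=c_1+c_2$, and choose $D\ge\sqrt d\,\sup_{(x,z)\in\Pi}|x|$. Initially, all pairs $(X^i_{0,j},Z^i_{0,j})$ lie in $\Pi$. If the same is true up to time $k$, then $\|G_k\|\le\|P^i_k\|\le\|X^i_0\|\le1$. By the lemma it is then true at time $k+1$.
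\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Take $D=2$. Consider first a $g$-trajectory with $g\equiv0$, and put $x_{-1}:=x_0$. We claim that $p_k=x_k$ for all $k$, and that each coordinate either vanishes identically or satisfies $t_k:=x_{k,j}/x_{k-1,j}\in[\sqrt w,1]$. This is true for $k=0$. If it is true at time $k$, then
\[
t_{k+1}=1+w-b_{k,j}-\frac w{t_k}\in\big[1+w-c_0-\sqrt w,\ 1\big]=[\sqrt w,1].
\]
Thus either $x_{k+1}=x_k$ or $\|x_{k+1}\|<\|x_k\|$, and in both cases $p_{k+1}=x_{k+1}$. This proves the claim. In particular, the trajectory stays in the unit ball.

Fix $K$. Since $f$ is continuous and ties are arbitrary, limits of trajectories are trajectories. By compactness, there is therefore $\eta\in(0,1)$ such that every $g$-trajectory of length $k\le K$, with $\|g_l\|\le\eta$ for $l<k$, stays in the ball of radius $2$.

As long as the swarm stays in this ball, $\|G_l\|\le\|G_0\|$. By induction, it stays there until time $K$ on the event $\{\|G_0\|\le\eta\}$. This event has probability $1-(1-\eta^d)^N$, which tends to one.
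\end{proof}

\section{Applying the main theorem to the long-time behavior of PSO}\label{sec:apply}

In this section we assume the hypotheses of Theorem \ref{thm:main}(i), Assumption \ref{asp:growth} and the stability condition \eqref{eq:ms}. After a translation, $x^*=0$ and $f(0)=0$. The function $F:=f^{2/\beta}$ is then comparable to $\|x\|^2$ on every bounded set. We fix $R\ge1$ satisfying \eqref{eq:R}.

Fix a particle $i$ and put
\[
F_k:=F(P^i_k),\qquad \Gamma_k:=F(G_k).
\]
Both sequences are bounded and nonincreasing, and $\Gamma_k\le F_k$. The constants below do not depend on $i$, $k$ or $N$.

\subsection{Contraction of the swarm}

The first lemma is the known stability computation behind \eqref{eq:ms}, written with a quadratic Lyapunov function; compare \cite{Poli,CS,BHK}.

\begin{lemma}\label{lem:quadratic}
There are a positive definite quadratic form $H$ on $\R^2$ and constants $\delta\in(0,1)$, $C_1>0$ such that $W_k:=\sum_jH(X^i_{k,j},Z^i_{k,j})$ satisfies
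\begin{equation}\label{eq:W}
\E[W_{k+l}\mid\F_k]\le(1-\delta)W_k+C_1F_k\qquad\text{for all }k\ge0,\ l\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $c=c_1+c_2$. The coefficient $a+b$ has mean $c/2$ and variance $\sigma^2=(c_1^2+c_2^2)/12$. By \eqref{eq:ms} we have $c<4(1+w)$, so $\bar M:=M_{c/2}$ has spectral radius less than one. For every quadratic form $H$,
\[
\E H(M_{a+b}s)=H(\bar Ms)+\sigma^2x^2H(\ee).
\]

Let $H_0(s)$ be the sum over $k\ge0$ of the squares of the first components of $\bar M^ks$, and let $H_1(s):=\sum_{k\ge0}\|\bar M^ks\|^2$. The first components $h_k$ of $\bar M^k\ee$ satisfy $h_{k+1}=th_k-wh_{k-1}$, with $t=1+w-c/2$, $h_0=1$ and $h_{-1}=0$. For $S_0=\sum h_k^2$ and $S_1=\sum h_kh_{k+1}$, this gives $(1+w)S_1=tS_0$ and $S_0-1=(t^2+w^2)S_0-2twS_1$. Hence
\[
H_0(\ee)=S_0=\frac{4(1+w)}{(1-w)\,c\,(4(1+w)-c)},
\]
and \eqref{eq:ms} says that $\sigma^2H_0(\ee)<1$.

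Take $H=H_0+\epsilon H_1$, with $\epsilon>0$ so small that $\sigma^2H(\ee)\le1$. Then
\[
\E H(M_{a+b}s)=H(s)-\epsilon\|s\|^2-\big(1-\sigma^2H(\ee)\big)x^2\le(1-2\delta)H(s)
\]
for some $\delta\in(0,1/2)$. By \eqref{eq:step} and Young's inequality,
\[
\E[W_{k+1}\mid\F_k]\le(1-\delta)W_k+C\big(\|P^i_k\|^2+\|G_k\|^2\big)\le(1-\delta)W_k+CF_k .
\]
Since $F_k$ is nonincreasing, iteration gives \eqref{eq:W}.
\end{proof}

The next lemma takes the place of a stagnation hypothesis. Set
\[
\Phi_k:=\|X^i_k\|^2+\|V^i_k\|^2+\|P^i_k\|^2 .
\]

\begin{lemma}\label{lem:contract}
There are $C,\lambda>0$ such that, for all $k\ge l\ge0$,
\begin{equation}\label{eq:contract}
\E\Phi_k\le Ce^{-\lambda(k-l)}\,\E\Phi_l+C\,\E\Gamma_l .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_0:=2C_1/\delta$ and $\bar b:=\min\{c_2,1\}$. For $\eta\in(0,1)$, consider the event
\begin{equation}\label{eq:middle}
W_k\le\Theta_0F_k,\qquad \Gamma_k\le\eta^2F_k .
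\end{equation}
On it, $X^i_k$, $Z^i_k$ and the personal bests from time $k$ on have norm at most $C\sqrt{F_k}$. The global bests from time $k$ on have norm at most $C\eta\sqrt{F_k}$. If the next $L_1$ controls of the particle are within $\eta$ of $(0,\bar b)$ in every coordinate, then \eqref{eq:step} gives
\[
\|X^i_{k+L_1}\|\le\big(C\|M_{\bar b}^{L_1}\|+C(L_1)\eta\big)\sqrt{F_k}.
\]
Choose $L_1$ large and then $\eta$ small, so that this implies $F(X^i_{k+L_1})\le F_k/2$. Thus there is $q_0>0$ such that $\E[F_{k+L_1}\mid\F_k]\le(1-q_0)F_k$ on the event \eqref{eq:middle}.

Let $\Psi_k:=W_k+\Theta F_k$ with $\Theta:=(C_1+1)/q_0$. This quantity is comparable to $\Phi_k$. By \eqref{eq:W},
\[
\E[\Psi_{k+L_1}\mid\F_k]\le
\begin{cases}
\Psi_k-\delta W_k/2&\text{if }W_k>\Theta_0F_k,\\
\Psi_k-F_k&\text{if \eqref{eq:middle} holds},\\
C\Gamma_k&\text{otherwise}.
\end{cases}
\]
In the first case $\Psi_k\le CW_k$, and in the second $\Psi_k\le CF_k$. Hence, for some $\lambda_1\in(0,1)$,
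\[
\E[\Psi_{k+L_1}\mid\F_k]\le(1-\lambda_1)\Psi_k+C\Gamma_k .
\]
Iterate this from time $l$, using that $\Gamma_k$ is nonincreasing. The intermediate times are covered by $\E\Psi_{k+l'}\le C\,\E\Psi_k$ for $l'\ge0$, which follows from \eqref{eq:W}.
\end{proof}

\subsection{Accuracy of the global best}

Fix $K$ so large that \eqref{eq:pos} holds and that Lemma \ref{lem:fraction} applies at time $K$ with $D=1$. We have $\Gamma_K\le C\min\{1,\min_i\|X^i_K\|^2\}$. Moreover, \eqref{eq:pos} gives $\PP(\min_i\|X^i_K\|>t)\le Ce^{-qNt^d}$ for $t\le1$. Integration yields
\begin{equation}\label{eq:GammaK}
\E\Gamma_K^2\le CN^{-4/d}.
\end{equation}
Since $\Phi_k$ is bounded for $k\le K$, Lemma \ref{lem:contract} with $l=K$ gives
\begin{equation}\label{eq:first}
\E\Phi_k\le C\big(e^{-\lambda k}+N^{-2/d}\big)\qquad\text{for all }k .
\end{equation}

The term $N^{-2/d}$ is the squared error of independent sampling. We improve on it by applying Lemma \ref{lem:harnack} again, after the swarm has contracted but before its coordinates degenerate.

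\begin{lemma}\label{lem:improve}
There are $\tau,\theta>0$, with $\lambda\tau\le2/d$, such that $k_N:=\lfloor\tau\log N\rfloor$ satisfies
\[
\E\Gamma_{k_N+L}\le CN^{-2/d-\theta}.
\]
Here $L$ is the constant of Lemma \ref{lem:harnack}.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put $r:=N^{-1/(2d)}$, and choose $C_0$ such that $\|x\|^2\le C_0F(x)$ on $Q_R$. On the event $\Omega':=\{C_0\Gamma_K\le r^2\}\in\F_K$ we have $G_l\in Q_r$ for all $l\ge K$. By \eqref{eq:GammaK}, $\PP(\Omega')\ge1-CN^{-1/d}$.

\emph{Step 1: the amplitudes do not collapse too fast.} Fix $i$ and $j$, and write $\varrho_l=\varrho^i_{l,j}$. Given $\F_l$, we have $Z^i_{l+1,j}=\xi_0+\xi_1U_1+\xi_2U_2$, where $U_1,U_2$ are independent and uniform on $[0,1]$, and
\[
\xi_0=z,\qquad \xi_1=\frac{c_1(p-x)}{1-w},\qquad \xi_2=\frac{c_2(g-x)}{1-w}.
\]
Let $\bar\xi:=\max\{|\xi_0|,|\xi_1|,|\xi_2|\}$. If $|\xi_1|,|\xi_2|\le\bar\xi/4$, then $|Z^i_{l+1,j}|\ge\bar\xi/2$. Otherwise $Z^i_{l+1,j}$ has a conditional density bounded by $4/\bar\xi$. In both cases,
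\[
\E\big[|Z^i_{l+1,j}|^{-1/2}\mid\F_l\big]\le C\bar\xi^{-1/2}.
\]
On $\Omega'$, for $l\ge K$, we have $\varrho_l\le r+C\bar\xi$. As $\Lambda\ge2$, there is thus $C_2\ge2$ such that
\[
\E\big[\varrho_{l+1}^{-1/2}\mid\F_l\big]\le C_2\,\varrho_l^{-1/2}\qquad\text{on }\Omega'\cap\{\varrho_l\ge\Lambda r\}.
\]
Let $T$ be the first time $l\ge K$ with $\varrho_l<\Lambda r$. Iterate the last bound for the process stopped at $T$, and apply Markov's inequality. For $k\ge K$ we obtain
\begin{equation}\label{eq:collapse}
\PP(T\le k\mid\F_K)\le C_2^k(\Lambda r)^{1/2}\qquad\text{on }\Omega'\cap\{\varrho_K>1\}.
\end{equation}

\emph{Step 2: many particles have intermediate amplitudes.} Choose
\[
\tau:=\frac1{8d\max\{\lambda,\log C_2\}},\qquad \theta:=\frac{\lambda\tau}4\le\frac1{32d}.
\]
For $k=k_N$, the right-hand side of \eqref{eq:collapse} is at most $CN^{-1/(8d)}$. By \eqref{eq:first} we have $\E\Phi_{k_N}\le CN^{-4\theta}$, and so $\PP(\varrho_{k_N}>N^{-\theta})\le CN^{-2\theta}$.

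Let $I_0:=\{i:\min_j|Z^i_{K,j}|>1\}$, and let $Y$ be the number of $i\in I_0$ that violate
\begin{equation}\label{eq:window}
\Lambda r\le\varrho^i_{k_N,j}\le N^{-\theta}\qquad\text{for all }j .
\end{equation}
We have shown that $\E[Y1_{\Omega'}]\le CN^{1-2\theta}$. By Lemma \ref{lem:fraction}, $\#I_0\ge\pi_0N$ except with exponentially small probability. So, outside an event of probability $CN^{-2\theta}$, the event $\Omega'$ occurs and at least $\pi_0N/2$ particles satisfy \eqref{eq:window}.

\emph{Step 3: positivity on the small scale.} Apply Lemma \ref{lem:harnack} at time $k_N$ with $E=Q_{r'}$, where $r':=N^{-1/d-\theta/2}\le r$. On the good event of Step 2, the conditional probability that all particles miss $E$ is at most
\[
\exp\Big(-q\,(2r')^d\,\frac{\pi_0N}2\,N^{d\theta}\Big)\le\exp\big(-q\pi_0N^{d\theta/2}\big).
\]
Thus $\Gamma_{k_N+L}\le CN^{-2/d-\theta}$ outside an event of probability $CN^{-2\theta}$. On that event we use $\Gamma_{k_N+L}\le\Gamma_K$. By the Cauchy--Schwarz inequality and \eqref{eq:GammaK}, it contributes at most $CN^{-2/d-\theta}$ to the expectation.
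\end{proof}

\subsection{Conclusion}

The results of this section combine as follows.

\begin{theorem}\label{thm:swarm}
Assume the hypotheses of Theorem \ref{thm:main}(i), Assumption \ref{asp:growth} and condition \eqref{eq:ms}. Then there are $C,\lambda,\theta>0$ such that, for all $N\ge1$, $1\le i\le N$ and $k\ge0$,
\[
\E\Big[\|X^i_k-x^*\|^2+\|V^i_k\|^2+\|P^i_k-x^*\|^2+\|G_k-x^*\|^2\Big]\le C\big(e^{-\lambda k}+N^{-2/d-\theta}\big).
\]
For the parameters \eqref{eq:default}, this holds under Assumptions \ref{asp:f}, \ref{asp:rho} and \ref{asp:growth} alone.
\end{theorem}

\begin{proof}
Let $l=k_N+L$. For $k\le l$ we have $N^{-2/d}\le Ce^{-\lambda k}$, so \eqref{eq:first} gives $\E\Phi_k\le Ce^{-\lambda k}$. For $k\ge l$, insert this bound at time $l$ and Lemma \ref{lem:improve} into \eqref{eq:contract}. The global best is covered by $\|G_k\|^2\le C\Gamma_k\le C\Phi_k$.

For \eqref{eq:default}, condition (A) holds because $c_2>2(1-w)=0.5404$. Condition \eqref{eq:ms} holds because $c_1+c_2<3$ and $24(1-w^2)/(7-5w)>3.3$.
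\end{proof}

\begin{remark}
A root mean square error $\varepsilon$ is thus reached with $O\big(\varepsilon^{-d/(1+d\theta/2)}\log(1/\varepsilon)\big)$ evaluations of $f$, and is kept at all later times. Independent sampling from a bounded density needs at least of order $\varepsilon^{-d}$ evaluations. Without Assumption \ref{asp:growth}, and for locally Lipschitz $f$, \eqref{eq:global} gives $\E f(G_K)-\min f=O(N^{-1/d})$. This is the best worst-case order for methods that use $O(N)$ evaluations \cite{NY}.
\end{remark}

\begin{remark}
The results have the following limits. The constants depend on $d$, $f$, $\rho_0$ and the parameters, and are not explicit. The exponent $\theta$ obtained here is small. We do not claim exact convergence for fixed $N$, which fails in general \cite{BE,LW}. The critical case $c_1+c_2=c_*$ with $c_2>c_0$ is not decided, and Theorem \ref{thm:main}(iii) concerns only a bounded number of iterations.
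\end{remark}

\appendix

\section{Proofs of Lemma \ref{lem:threshold} and Lemma \ref{lem:polygon}}\label{app}

Fix $c>c_0$, and write $n=n(c)$, $\kappa=\kappa(c)$ and $\gamma=c/(1-w)$. For $0\le j\le n$, define
\[
\alpha_j:=\frac{y_{j-1}-y_j}{1-w},\qquad \ell_j(x,z):=\alpha_jx-y_{j-1}z .
\]
In particular, $\ell_0=-z$ and $\ell_1=\gamma x-z$. By \eqref{eq:y}, $\alpha_0=0$ and $\alpha_{j+1}=w\alpha_j+\gamma y_j$. Hence $\alpha_j\ge0$, and
\[
1=y_0>y_1>\dots>y_{n-1}>0\ge y_n .
\]
Moreover, $\ell_0(\one)=-1$ and $\ell_{j+1}(\one)-\ell_j(\one)=\gamma y_j$. It follows that
\begin{equation}\label{eq:kappa}
\ell_j(\one)\le\ell_n(\one)=\kappa,\qquad (1-w)\kappa=wy_{n-1}-y_n>|y_n| .
\end{equation}

Let $s'=(x',z')=M_0s+u\ee$. We have $x'=wx+(1-w)z'$, $z'=z+u/(1-w)$ and $M_0s=ws+(1-w)z\one$. Substitution gives
\begin{align}
\ell_j(s')&=w\alpha_jx-y_jz' &&(0\le j\le n),\label{eq:I1}\\
\ell_j(s')&=\ell_{j+1}(s)-\frac{y_j}{1-w}\,(cx+u) &&(0\le j<n),\label{eq:I2}\\
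\ell_n(s')&=w\ell_n(s)+(1-w)\kappa z+\frac{|y_n|}{1-w}\,u .\label{eq:I3}
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:threshold}]
Positivity of $\kappa$ follows from \eqref{eq:kappa}. Let $c_0<c'<c$, put $n'=n(c')$, and let $s_k=M_{c'}^k\one$. For $k<n'$ we have $x_k>0$, $z_k\le1$ and $u_k=-c'x_k$. Starting from \eqref{eq:kappa} and using \eqref{eq:I2} and \eqref{eq:I3}, we find by induction that $\ell_j(s_k)\le\kappa$ for all $j\le n$ and $k\le n'$. By \eqref{eq:I2} with $j=0$,
\[
\kappa(c')=\ell_0(s_{n'})<\ell_1(s_{n'-1})\le\kappa(c).
\]
So $\kappa$ is strictly increasing.

Since $\kappa(c)\ge\gamma-1$, we have $c_*\le2(1-w)$. For the lower bound, note that
\[
\bar y_k:=y_k(c_0)=\big(1+k(1-\sqrt w)\big)w^{k/2}>0,\qquad \sum_{k\ge0}\bar y_k=\frac{1-w}{c_0}.
\]
Variation of constants gives, for $k\le n$,
\[
\bar y_k-y_k=(c-c_0)\sum_{l=0}^{k-1}(k-l)\,w^{(k-l-1)/2}\,y_l\ge0 .
\]
Hence $\kappa(c)<c/c_0-1$, and so $c_*\ge2c_0$.
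\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:polygon}]
Increasing $c$ if necessary, we may assume that $c_0<c<c_*$. Then $0<\kappa<1$. For a large $D$, let
\[
\Pi:=\big\{s\in\R^2:\ \ell_j(\one+s)\le D\text{ and }\ell_j(\one-s)\le D\text{ for }0\le j\le n\big\}.
\]
This polygon contains $[-1,1]^2$, and it is bounded because $\ell_0$ and $\ell_1$ are linearly independent.

Let $s\in\Pi$. By the symmetry $(s,p,g)\mapsto(-s,-p,-g)$, it suffices to bound $\ell_j(\one+s')$. Write $\tilde s=(\tilde x,\tilde z):=\one+s$ and $\tilde s':=\one+s'$. Then $\tilde s'=M_0\tilde s+u\ee$, and the shifted attractors lie in $[0,2]$. Thus
\[
-c\tilde x\le u\le2c\quad\text{if }\tilde x\ge0,\qquad\qquad u\ge0\quad\text{if }\tilde x<0 .
\]
The two constraints with $j=0$ say that $-D\le\tilde z\le D+2$.

First let $j<n$. If $\tilde x\ge0$, then \eqref{eq:I2} gives $\ell_j(\tilde s')\le\ell_{j+1}(\tilde s)\le D$. If $\tilde x<0$, then $\tilde z'\ge\tilde z\ge-D$, and \eqref{eq:I1} gives $\ell_j(\tilde s')\le y_jD\le D$. So $s'$ satisfies all the constraints with $j<n$, for both signs. In particular, $\tilde z'\le D+2$.

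Now let $j=n$. If $\tilde x<0$, then \eqref{eq:I1} and \eqref{eq:kappa} give $\ell_n(\tilde s')\le\kappa(D+2)$. If $\tilde x\ge0$, then \eqref{eq:I3} and \eqref{eq:kappa} give
\[
\ell_n(\tilde s')\le wD+(1-w)\kappa(D+2)+2c\kappa .
\]
Since $\kappa<1$, both bounds are at most $D$ when $D$ is large enough. Hence $s'\in\Pi$.
\end{proof}

\end{document}
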